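\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{theorema}{Theorem~A}
\newtheorem*{theoremb}{Theorem~B}
\newtheorem*{theoremc}{Theorem~C}
\def\eps{\varepsilon}
\def\EEE{\mathcal{E}}
\def\HHH{\mathcal{H}}
\def\PPP{\mathcal{P}}
\def\SSS{\mathcal{S}}
\def\TTT{\mathcal{T}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\TV}{TV}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The optimal rate of micro-uniformity]
{The optimal rate of micro-uniformity\\ on translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the worst-case threshold for super-micro-uniformity on polysquare translation surfaces, up to an absolute constant in the exponent, by means of an estimate valid for every irrational slope. On an arbitrary translation surface, we show that superdensity is equivalent to super-micro-uniformity, and that almost every direction is micro-uniform after a loss of $(\log n)^{1+\eps}$, where the exponent $1$ is best possible.
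\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $\PPP$ be a polysquare translation surface with $b$ atomic squares and genus~$g$. Follow a half-infinite geodesic of irrational slope $\alpha$ until it has crossed the vertical edges $n$ times, and let $V_n(I)$ be the number of these crossings that fall in a subinterval $I$ of a vertical edge. The expected number is $n|I|/b$. We ask how short $I$ can be if $V_n(I)$ is to be close to it.

Using their work on superdensity \cite{BC0}, Beck and Chen \cite{BC1} proved the following property, which they named \textit{super-micro-uniformity}.

\begin{theorema}
If $\alpha$ is badly approximable and $\eps>0$, then there is a threshold $C_\eps=C_\eps(\PPP;\alpha)>1$ such that $|V_n(I)-n|I|/b|<\eps n|I|/b$ whenever $n$ is large and $|I|\ge C_\eps/n$.
\end{theorema}

For fixed $\PPP$ and~$\alpha$, their iteration gives $C_\eps=\exp(O(\eps^{-1}\log\eps^{-1}))$. We remove the hypothesis on $\alpha$ and find the true size of the threshold. Let $p_k/q_k$ denote the convergents of~$\alpha$.

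\begin{thm}\label{thm1}
There is an absolute constant $K$ with the following property. Let $\alpha$ be any irrational number, and let $N$ be the number of $k\ge1$ with $1/|I|\le q_k\le n$. If $N\ge Kbg$, then
\begin{equation}\label{eq1.1}
\left|V_n(I)-\frac{n|I|}{b}\right|<\exp\left(-\frac{N}{Kbg}\right)\frac{n|I|}{b}.
\end{equation}
In particular, if the continued fraction digits of $\alpha$ are at most~$A$, and $0<\eps\le1/2$, then Theorem~A holds for all $n$ with
\begin{equation}\label{eq1.2}
C_\eps=\eps^{-4Kbg\log(A+1)}.
\end{equation}
\end{thm}

Apart from the value of~$K$, this is best possible in $\eps$, $b$, $g$ and $A$ simultaneously.

\begin{thm}\label{thm2}
Let $d\ge1$ and $r\ge4$ be integers, let $A$ be a positive multiple of $d+1$, and let $\alpha=[0;A,A,\ldots]$. There is a polysquare translation surface with $b=r(d+1)^2$ and $g=2r-1$ on which the following holds. For every odd $l\ge1$, there are arbitrarily large~$n$, geodesics of slope $\alpha$ and intervals $I$ such that
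\[
n|I|\ge A^l
\quad\mbox{and}\quad
V_n(I)>\left(1+\exp\left(-\frac{200l}{bg}\right)\right)\frac{n|I|}{b}.
\]
\end{thm}

In these examples $N\ge\lfloor l/2\rfloor$, and any threshold valid for all geodesics satisfies $C_\eps\ge A^{-2}\eps^{-(bg\log A)/200}$.

The method is not tied to squares. Let $\SSS$ be any compact connected translation surface of area $1$ and genus~$g$. After a linear change of coordinates, the flow is horizontal. For a vertical segment $I$ and a horizontal segment~$L$, both free of singular points, let $V(I,L)$ be the number of their crossings, counted with multiplicity, and put
\[
\Delta(I,L)=\frac{V(I,L)}{|I||L|}-1.
\]
Let $M(u)$ be the maximum of $V(I,L)$ subject to $|I|\le e^{-u}$ and $|L|\le e^u$. Let $\SSS_u$ be the image of $\SSS$ under $(x,y)\mapsto(e^{-u}x,e^uy)$, so that the surfaces $\SSS_u$ form a Teichm\"uller geodesic. Finally, define the isoperimetric constant
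\[
\iota(\SSS)=\inf\left\{\frac{\per(E)^2}{\area(E)}:E\subset\SSS,\ 0<\area(E)\le\frac12\right\}.
\]
Sets with smooth boundary and sets of finite perimeter give the same infimum, and $0<\iota(\SSS)\le4\pi$.

\begin{thm}\label{thm3}
There are absolute constants $C,c>0$ such that if $s\le t$, $|I|\ge e^{-s}$ and $|L|\ge e^t$, then
\[
|\Delta(I,L)|\le C\max\{M(s),M(t)\}^2\exp\left(-\frac{c}{g}\int_s^t\iota(\SSS_u)\,du\right).
\]
\end{thm}

Call the horizontal flow \textit{superdense} if there is a constant $c_0$ such that $V(I,L)\ge1$ whenever $|I|\le1$ and $|I||L|\ge c_0$. This is equivalent to the usual requirement that every long orbit segment $L$ be $O(1/|L|)$-dense, since a short segment $I$ contains a diameter of a flat disc of radius $|I|/4$.

\begin{thm}\label{thm4}
On any translation surface $\SSS$ of area~$1$, the following are equivalent.

\emph{(i)} The horizontal flow is superdense.

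\emph{(ii)} It is super-micro-uniform: $\Delta(I,L)\to0$ uniformly as $|I||L|\to\infty$ with $|I|\le1$.

\emph{(iii)} There are $C,\delta>0$ such that $|\Delta(I,L)|\le C(|I||L|)^{-\delta}$ if $|I|\le1\le|I||L|$.

\emph{(iv)} We have $\inf_{u\ge0}\iota(\SSS_u)>0$.
\end{thm}

To study the slope $\alpha$ on~$\SSS$, we use the horizontal flow on the image $\SSS^\alpha$ of $\SSS$ under $(x,y)\mapsto(x,y-\alpha x)$.

\begin{thm}\label{thm5}
For every $\SSS$ and $\eps>0$, there is $\delta>0$ such that for almost every~$\alpha$, we have $|\Delta(I,L)|\le(|I||L|)^{-\delta}$ on $\SSS^\alpha$ whenever $|L|\ge L_0(\SSS,\alpha,\eps)$ and
\[
\frac{(\log|L|)^{1+\eps}}{|L|}\le|I|\le1.
\]
With $\eps=0$, the conclusion fails for every $\SSS$ and almost every~$\alpha$.
\end{thm}

Let us compare these results with earlier work. Southerland \cite{So} showed that superdensity holds if the Teichm\"uller ray is bounded, and implies that the diameter of $\SSS_u$ is bounded. Theorem~\ref{thm4} gives an exact criterion. Condition (iv) does not force the ray to be bounded in its stratum: cutting two equal horizontal slits in a superdense torus and regluing them crosswise preserves superdensity, but creates horizontal saddle connections. For almost every direction on any surface, Athreya and Forni \cite{AF} obtained a power saving for fixed test functions. Beck and Chen \cite{BC2} obtained small-scale uniformity for a majority of directions at each given scale. Theorem~\ref{thm5} treats all scales at once.

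Our proof follows the idea of Forni \cite{Fo} that deviations are controlled by the variation of the Hodge norm along the Teichm\"uller geodesic. Trevi\~no \cite{Tr} made this idea effective in terms of flat geometry. The closest result is due to Frankel \cite{Fr}, who bounded the spectral gap of the Hodge norm from below by the square of an \textit{hourglass ratio}, times an unspecified constant depending on the topology. Our $\iota$ plays the role of that square. The main new ingredients are Lemma~\ref{lem2}, which gives the sharp dependence on the genus, and a variant of the Hodge norm that applies directly to thickened segments.

Sections \ref{sec2}--\ref{sec4} develop the method and prove Theorem~\ref{thm3}. The other theorems are proved in Sections \ref{sec5}--\ref{sec8}.

\section{Renormalization process: a single scale}\label{sec2}

Until the end of Section~\ref{sec6}, implied constants are absolute. Functions are real valued, and $\|\cdot\|$ is the $L^2$ norm. Let $\Sigma$ be the set of singular points of~$\SSS$. If $g=1$, let it consist of one marked point away from the segments under consideration. The total angle at $\Sigma$ is $2\pi m$, where $m=2g-2+|\Sigma|\le4g$. Derivatives are taken in the sense of distributions on $\SSS\setminus\Sigma$, and $\TV(f)$ is the total mass of~$\nabla f$.

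We first record two standard consequences of isoperimetry. The second is an inequality of the type introduced by Nash \cite{Na}.

\begin{lem}\label{lem1}
Let $f$ be a bounded function of bounded variation, with median~$\mu$.

\emph{(i)} We have $\iota(\SSS)\|f-\mu\|^2\le\TV(f)^2$.

\emph{(ii)} Suppose that every set $E$ of area at most $1/2$ satisfies
\begin{equation}\label{eq2.1}
\per(E)\gg\min\{\area(E)^{1/2},b^{-1/2}\}.
\end{equation}
Then $\|f-\mu\|^2\ll\TV(f)^2+b^{1/2}\|f\|_1\TV(f)$.
\end{lem}

\begin{proof}
Let $\phi$ be the positive or negative part of $f-\mu$. The variations of the two parts add up to $\TV(f)$. For $\lambda\ge0$, the set $E_\lambda=\{\phi>\lambda\}$ has area at most~$1/2$. By Minkowski's inequality and the coarea formula,
\[
\|(\phi-\lambda_0)_+\|\le\int_{\lambda_0}^\infty\area(E_\lambda)^{1/2}\,d\lambda
\quad\mbox{and}\quad
\TV(\phi)=\int_0^\infty\per(E_\lambda)\,d\lambda.
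\]
Taking $\lambda_0=0$ gives~(i). For (ii), take the least $\lambda_0\ge0$ with $\area(E_{\lambda_0})\le1/b$. Then $\|(\phi-\lambda_0)_+\|\ll\TV(\phi)$ and $\lambda_0\ll b^{1/2}\TV(\phi)$. It remains to note that $\|\min\{\phi,\lambda_0\}\|^2\le\lambda_0\|f-\mu\|_1\le\lambda_0\|f\|_1$.
\end{proof}

Let $r(x)$ be the distance from $x$ to~$\Sigma$, and let $\rho=\min\{r,1\}$. We shall have control of $\|\rho\nabla f\|$. This does not control $\TV(f)$, since $\rho^{-2}$ is not integrable. The remedy is to push $f$ away from the singular points and then straighten its level curves.

\begin{lem}\label{lem2}
Suppose that $f\in L^2(\SSS)$ and $\EEE=\|\rho\nabla f\|^2<\infty$. Then there is a bounded function $\tilde f$ such that
\[
\|f-\tilde f\|^2+\TV(\tilde f)^2\ll g\EEE.
\]
\end{lem}

\begin{proof}
\textit{Step 1: smoothing.}
For a vector $z$ with $|z|\le1/2$, consider the map $x\mapsto x+\rho(x)z$ of $\SSS\setminus\Sigma$. Two points $x,x'$ with the same image lie on one ray from that image. Hence $|\rho(x)-\rho(x')|\le|z||\rho(x)-\rho(x')|$, and so $x=x'$. The map is thus injective. It has Jacobian at least $1/2$, and changes $\rho$ by a factor at most~$2$. It follows that
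\[
H(x)=\int_{|z|<1/2}(\rho^2|\nabla f|^2)(x+\rho(x)z)\,dz
\quad\mbox{satisfies}\quad
\int_\SSS H\ll\EEE.
\]
Let $\hat f(x)$ and $\Lambda(x)$ be the means over $|z|<1/8$ of $f(x+\rho(x)z)$ and $2|\nabla f|(x+\rho(x)z)$. Then $\hat f$ is locally Lipschitz, with pointwise Lipschitz constant at most the continuous function~$\Lambda$. Integration along the segments from $x$ to $x+\rho(x)z$ gives $\|f-\hat f\|^2\ll\EEE$. If $x'$ is within $\rho(x)/8$ of~$x$, then the developed disc defining $H(x')$ contains the one defining $\Lambda(x)$, so that
\begin{equation}\label{eq2.2}
\rho(x)^2\Lambda(x)^2\ll H(x').
\end{equation}
In particular, $\|\rho\Lambda\|^2\ll\EEE$.

\textit{Step 2: retraction.}
We use the Voronoi decomposition with respect to~$\Sigma$; see \cite[Section~4]{MS}. The points with more than one shortest path to $\Sigma$ form a graph with straight edges. The dual decomposition refines to a triangulation with vertex set~$\Sigma$, so there are at most $3m$ edges. The complement of the graph has polar coordinates $(r,\theta)$ with $r<R(\theta)$, where $\theta$ ranges over a total angle $2\pi m$. Put $R_1=\min\{R,1\}$. Let $\Pi$ send $(r,\theta)$ to $(R_1(\theta),\theta)$ if $0<r<R_1(\theta)$, and fix all other points of $\SSS\setminus\Sigma$. Then $\hat f\circ\Pi$ is bounded and locally Lipschitz on $\SSS\setminus\Sigma$. Hardy's inequality
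\[
\int_0^{R_1}|\phi(r)-\phi(R_1)|^2r\,dr\le\int_0^{R_1}|\phi'(r)|^2r^3\,dr,
\]
applied on each ray, gives $\|\hat f-\hat f\circ\Pi\|^2\le\|\rho\Lambda\|^2\ll\EEE$.

Let $\nu$ be the image of area measure under~$\Pi$. We have
\begin{equation}\label{eq2.3}
\int\rho^{-2}\,d\nu\le1+\pi m
\quad\mbox{and}\quad
\int\rho^2\Lambda^2\,d\nu\ll\EEE.
\end{equation}
Indeed, the region $r>1$ contributes at most $1$ and $\|\rho\Lambda\|^2$ respectively. Each ray carries mass $\frac12R_1^2\,d\theta$ to a point $x$ with $\rho(x)=R_1$, and this gives the first bound. For the second, average \eqref{eq2.2} over the points $x'$ in the outer eighth of the ray, which carries a fixed proportion of its mass.

\textit{Step 3: straightening.}
Along a Voronoi edge we have $r=(a^2+y^2)^{1/2}$, where $y$ is an arc-length parameter and $2a$ is the length of the dual edge. Keep the part where $r\le1$, and split it at $y=0$. This leaves at most $6m$ pieces~$e$, each parametrized by an interval $[y_0,y_1]$ with $y_0\ge0$. The two shortest paths from the point $y$ to $\Sigma$ are the equal sides of an isosceles triangle $\TTT(y)$ with base $2a$ and height~$y$. These triangles are nested, and $\Pi$ collapses the kite $\TTT(y_1)\setminus\TTT(y_0)$ onto~$e$. Thus $d\nu=a\,dy$ on~$e$. The region $r<1$ is tiled by these kites and by circular sectors of radius~$1$.

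The interior of $\TTT(y_1)$ is embedded in~$\SSS$. To see this, develop the open disc $B$ whose centre is the apex, placed at~$0$, and whose boundary passes through the two base vertices. No point of $B$ maps to~$\Sigma$. If two points of $B$ differing by $\gamma\ne0$ have the same image, then by continuation so do all such pairs in the closure of~$B$. A base vertex $v$ maps to~$\Sigma$, so $v\pm\gamma\notin B$, that is, $|v\cdot\gamma|\le|\gamma|^2/2$. The triangle therefore lies in the strip $|z\cdot\gamma|\le|\gamma|^2/2$, and no two of its interior points differ by~$\gamma$.

Let $\phi(y)$ be the value of $\hat f$ at the point $y$ of~$e$, and put $\phi(y)=\phi(y_0)$ for $0\le y<y_0$. Define $f_e$ to be $\phi(y)-\phi(y_1)$ on the equal sides of $\TTT(y)$ for $0<y<y_1$, and $0$ elsewhere. Set
\[
\tilde f=\hat f\circ\Pi-\sum_ef_e.
\]
Hardy's inequality gives
\[
\|f_e\|^2=a\int_0^{y_1}|\phi(y)-\phi(y_1)|^2\,dy\le4a\int_{y_0}^{y_1}y^2|\phi'(y)|^2\,dy\le4\int_e\rho^2\Lambda^2\,d\nu.
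\]
Hence $\|\sum f_e\|^2\le6m\sum\|f_e\|^2\ll g\EEE$, and so $\|f-\tilde f\|^2\ll g\EEE$.

The gradient of $f_e$ consists of the gradient of $\hat f\circ\Pi$ on the kite, and a jump along the base of total mass $2a|\phi(y_0)-\phi(y_1)|\le2\int_e\Lambda\,d\nu$. Thus the contributions of the kites to $\nabla\tilde f$ cancel. The variation of $\hat f\circ\Pi$ on a sector is at most the integral $\int\Lambda\,d\theta=2\int\Lambda\,d\nu$ over its arc, and on the region $r>1$ the measure $\nu$ is area. Altogether $\TV(\tilde f)\le2\int\Lambda\,d\nu$. This is $O((g\EEE)^{1/2})$, by \eqref{eq2.3} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Renormalization process: changing the scale}\label{sec3}

We regard the surfaces $\SSS_u$ as one measure space with a varying metric. The coordinate derivatives on $\SSS_u$ are $\partial_X=e^u\partial_x$ and $\partial_Y=e^{-u}\partial_y$. Let $\HHH$ be the closure of $C_c^\infty(\SSS\setminus\Sigma)$ in the Sobolev space~$H^1$. For $F,G\in L^2$ of mean zero with $\partial_yF,\partial_xG\in L^2$, define
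\begin{align*}
Z_G(u)&=\min_{w\in\HHH}\left(\|G+\partial_Yw\|^2+\|\partial_Xw\|^2+\|w\|^2\right)+\|\partial_XG\|^2,\\
Z^*_F(u)&=\min_{w\in\HHH}\left(\|F+\partial_Xw\|^2+\|\partial_Yw\|^2+\|w\|^2\right)+\|\partial_YF\|^2.
\end{align*}
The motivation is as follows. If $G$ is invariant under the horizontal flow, then $G\,dY$ is closed, and minimizing the first two terms of $Z_G$ gives its squared Hodge norm. The other two terms allow $G$ to be only nearly invariant.

Let $w$ be the minimizer for $Z_G(u)$, and write
\[
P=G+\partial_Yw,\quad Q=\partial_Xw,\quad D=\|Q\|^2+\|w\|^2+\|\partial_XG\|^2.
\]
Then $P$ has mean zero and $Z_G(u)=\|P\|^2+D$.

\begin{lem}\label{lem3}
\emph{(i)} The function $Z_G$ is non-decreasing and locally Lipschitz, and $Z_G'\ge2D$ almost everywhere.

\emph{(ii)} There is a bounded function $\tilde P$ on $\SSS_u$ such that
\[
\|P-\tilde P\|+\TV(\tilde P)\ll(gD)^{1/2}
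\quad\mbox{and}\quad
\|\tilde P\|_1\le\|G\|_1+O((gD)^{1/2}).
\]

\emph{(iii)} There is an absolute constant $0<c_1\le1/(16\pi)$ such that almost everywhere
\[
Z_G'(u)\ge\frac{2c_1}{g}\iota(\SSS_u)Z_G(u).
\]
\end{lem}

\begin{proof}
(i) With $w=e^u\psi$, the quantity to be minimized is
\[
\|G+\partial_y\psi\|^2+e^{4u}\|\partial_x\psi\|^2+e^{2u}(\|\psi\|^2+\|\partial_xG\|^2).
\]
Thus $Z_G(u)\le Z_G(u+h)\le e^{4h}Z_G(u)$ for $h>0$. Using the minimizer at $u$ as a competitor at $u-h$, we get $Z_G(u-h)\le Z_G(u)-(1-e^{-2h})D$.

(ii) The Euler--Lagrange equation and the definitions give
\[
\partial_XQ+\partial_YP=w
\quad\mbox{and}\quad
\partial_XP-\partial_YQ=\partial_XG.
\]
This is an inhomogeneous Cauchy--Riemann system with $L^2$ data, so $P$ and $Q$ are locally in $H^1$ away from~$\Sigma$. With $\nabla^\perp P=(-\partial_YP,\partial_XP)$ and $W=(w,-\partial_XG)$, it reads $\nabla Q=\nabla^\perp P+W$. Let $\chi=(\rho-\delta)_+$, where $\rho$ refers to $\SSS_u$ and $\delta>0$. Then
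\[
0=\int\nabla^\perp P\cdot\nabla(\chi^2Q)=\|\chi\nabla P\|^2+\int\chi\nabla^\perp P\cdot(\chi W+2Q\nabla\chi),
\]
so that $\|\chi\nabla P\|\le\|W\|+2\|Q\|$. Letting $\delta\to0$, we obtain $\|\rho\nabla P\|^2\le9D$. Lemma~\ref{lem2} now provides $\tilde P$ and the first estimate.

Let $\mathsf A$ denote averaging along the vertical flow of $\SSS_u$ for unit time. It is a contraction of~$L^1$, and we have $\|\tilde P-\mathsf A\tilde P\|_1\le\TV(\tilde P)$ and $\|\mathsf A\partial_Yw\|\le2\|w\|$. Since the area is~$1$, the second estimate follows from
\[
\|\tilde P\|_1\le\TV(\tilde P)+\|\tilde P-P\|+\|\mathsf AP\|_1
\quad\mbox{and}\quad
\|\mathsf AP\|_1\le\|G\|_1+2\|w\|.
\]

(iii) If $\mu$ is a median of~$\tilde P$, then
\begin{equation}\label{eq3.1}
\|P\|\le\|P-\mu\|\le\|P-\tilde P\|+\|\tilde P-\mu\|.
\end{equation}
Lemma~\ref{lem1}(i), part (ii) and $\iota\le4\pi$ give $\iota(\SSS_u)Z_G(u)\ll gD$. Now apply~(i).
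\end{proof}

Interchanging $x$ and $y$ gives the same lemma for~$Z_F^*$, with $u$ reversed.

\begin{lem}\label{lem4}
For every~$u$, we have $\langle F,G\rangle^2\le Z_F^*(u)Z_G(u)$.
\end{lem}

\begin{proof}
Let $w^*$ be the minimizer for $Z_F^*(u)$. The identity $\langle\partial_Xw^*,\partial_Yw\rangle=\langle\partial_Yw^*,\partial_Xw\rangle$ holds for test functions, and so in~$\HHH$. Integration by parts then gives
\[
\langle F,G\rangle=\langle F+\partial_Xw^*,P\rangle-\langle\partial_Yw^*,Q\rangle+\langle\partial_YF,w\rangle+\langle w^*,\partial_XG\rangle.
\]
The result follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Renormalization process: counting crossings}\label{sec4}

Let $s\le t$ and $M=\max\{M(s),M(t)\}$. To bound $\Delta(I,L)$ for $|I|\ge e^{-s}$ and $|L|\ge e^t$, we may subdivide the segments and assume that
\begin{equation}\label{eq4.1}
e^{-s}\le|I|\le2e^{-s}
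\quad\mbox{and}\quad
e^t\le|L|\le2e^t.
\end{equation}

\begin{lem}\label{lem5}
Assume \eqref{eq4.1}. Let $0<\eta\le1$, $s'=s+\log(1/\eta)$ and $t'=t-\log(1/\eta)$. There are functions $F,G$ of mean zero such that $\|F\|_1,\|G\|_1\le2$,
\begin{equation}\label{eq4.2}
\|F\|^2+\|G\|^2+Z_F^*(s')+Z_G(t')\ll M,
\end{equation}
and
\begin{equation}\label{eq4.3}
|\Delta(I,L)-\langle F,G\rangle|\ll M^2\left((g\eta)^{1/2}+\min\{1,ge^{s-t}\}\right).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathsf h_\xi$ and $\mathsf v_\zeta$ be the horizontal and vertical flows on~$\SSS$. Let $F_0$ be the probability density of $\mathsf h_\xi z$ for $(z,\xi)$ uniform in $I\times[0,e^s]$, and let $G_0$ be that of $\mathsf v_\zeta z'$ for $(z',\zeta)$ uniform in $L\times[0,e^{-t}]$. Then $0\le F_0,G_0\ll M$, so $\|F_0\|^2,\|G_0\|^2\ll M$.

There are $m$ incoming horizontal separatrices. Hence the points of $I$ that reach $\Sigma$ within time $e^s$ cut $I$ into $O(gM)$ intervals, each of which sweeps out an immersed rectangle with horizontal sides of length~$e^s$. Thus $\partial_yF_0$ has total mass $O(gMe^s)$, and
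\[
\|F_0\circ\mathsf v_\zeta-F_0\|^2\ll M\|F_0\circ\mathsf v_\zeta-F_0\|_1\ll gM^2e^s|\zeta|.
\]
Let $F+1$ be the mean of $F_0\circ\mathsf v_\zeta$ over $0\le\zeta\le\eta e^{-s}$. Then
\[
\|F+1-F_0\|^2\ll gM^2\eta,\quad\|F\|\le\|F_0\|,\quad e^{-s'}\|\partial_yF\|\le2\|F_0\|.
\]
Likewise, let $G+1$ be the mean of $G_0\circ\mathsf h_\xi$ over $0\le\xi\le\eta e^t$. The competitor $w=0$ gives \eqref{eq4.2}, and
\begin{equation}\label{eq4.4}
|\langle F,G\rangle+1-\langle F_0,G_0\rangle|\ll M^{3/2}(g\eta)^{1/2}.
\end{equation}

By Fubini's theorem, $|I||L|\langle F_0,G_0\rangle$ is the mean number of crossings of $\mathsf v_{-\zeta}\mathsf h_\xi I$ with~$L$, over $0\le\xi\le e^s$ and $0\le\zeta\le e^{-t}$. Replacing $I$ by $\mathsf h_\xi I$ gains or loses only crossings within distance $e^s$, along~$L$, of an end of~$L$. There are $O(M)$ of these. Sliding each of the $O(gM)$ pieces of $\mathsf h_\xi I$ vertically by $\zeta$ changes its number of crossings by at most~$M$. Therefore
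\[
|\langle F_0,G_0\rangle-1-\Delta(I,L)|\ll gM^2e^{s-t}.
\]
The left hand side is also $O(M)$, since $V(I,L)\ll Me^{t-s}$. Together with \eqref{eq4.4}, this proves \eqref{eq4.3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Put
\[
\Theta=\frac{c_1}{g}\int_s^t\iota(\SSS_u)\,du\le\frac{t-s}{4g},
\]
and apply Lemma~\ref{lem5} with $\eta=e^{-\Theta}/g$. If $s'\le t'$, then Lemma~\ref{lem4} at $u=s'$ and Lemma~\ref{lem3}(iii) on $[s',t']$ give
\[
|\langle F,G\rangle|\ll M\eta^{-1/(2g)}e^{-\Theta}\ll Me^{-\Theta/2}.
\]
If $s'>t'$, then $\eta^{-1/(2g)}e^{-\Theta}\ge1$, and the same bound follows from \eqref{eq4.2}. Finally, $\min\{1,ge^{s-t}\}\le(ge^{s-t})^{1/(4g)}\ll e^{-\Theta}$, so \eqref{eq4.3} yields $|\Delta(I,L)|\ll M^2e^{-\Theta/2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec5}

Theorem~\ref{thm3} alone would lose a factor $b^2$ in \eqref{eq1.1}. We avoid this by showing that $Z_G$ changes faster when it is large.

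Let $\SSS$ be the image of $\PPP$ under $(x,y)\mapsto b^{-1/2}(x,y-\alpha x)$. The interval $I$ becomes a vertical segment of length $b^{-1/2}|I|$. The half-open geodesic segment of horizontal extent $n$ starting at the first crossing becomes a horizontal segment of length $b^{-1/2}n$. For this pair, $\Delta=bV_n(I)/(n|I|)-1$.

Call $u$ \textit{good} if $q_k\le e^u\le2q_k$ for some $k\ge1$.

\begin{lem}\label{lem6}
If $u$ is good, then $M(u)\ll b$, and $\SSS_u$ satisfies \eqref{eq2.1}. In particular, $\iota(\SSS_u)\gg1/b$.
\end{lem}

\begin{proof}
The surface $\SSS_u$ is a branched cover of the torus whose lattice has basis
\[
b^{-1/2}(e^{-u}q_j,e^u(p_j-q_j\alpha)),\quad j=k-1,k.
\]
These vectors have length $O(b^{-1/2})$ and span area~$1/b$. Thus $\SSS_u$ is tiled by $b$ parallelograms of bounded shape. Crossings of a horizontal and a vertical unit segment give distinct points of a translate of the lattice in a unit square, so $M(u)\ll b$.

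Suppose that $\area(E)\le1/2$ and that $b^{1/2}\per(E)$ is below a small absolute constant. Apply the relative isoperimetric inequality to two adjacent tiles, developed in the plane. It shows that one of $E$ and its complement fills less than a quarter of each of them. By connectedness it is the same set for all tiles, and so it is~$E$. In each tile, the area of $E$ is then at most a constant times the square of its perimeter inside the tile. Summing gives $\area(E)\ll\per(E)^2$.
\end{proof}

Assume that $N\ge Kbg$ with $K$ large. Since $q_{k+2}\ge2q_k$, an interval of length $\lambda$ contains at most $3\lambda+2$ of the numbers $\log q_k$. Let $e^s$ and $e^t$ be the least and greatest $q_k$, $k\ge1$, in $[b^{1/2}/|I|,b^{-1/2}n]$. Then $M\ll b$. After subdividing, apply Lemma~\ref{lem5} with $\eta=e^{-N/20}$. The interval $[s',t']$ contains at least
\[
\tfrac{7}{10}N-3\log b-8\ge\tfrac12N+2
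\]
of the numbers $\log q_k$. Using every second one, we see that its good points have measure at least $\frac14N\log2>N/6$. Choose $u_0\in[s',t']$ with half of this measure on each side.

Write $Z=Z_G$. We may assume that $G\ne0$, so that $Z>0$. For $u\le t'$ we have $Z(u)\ll b$, by \eqref{eq4.2}. If $u$ is also good, then \eqref{eq3.1} and Lemmas \ref{lem1}(ii) and~\ref{lem3}(ii) give
\[
Z\ll b^{1/2}\left((gD)^{1/2}+gD\right),
\quad\mbox{so that}\quad
gD\gg\min\left\{\frac{Z^2}{b},\frac{Z}{b^{1/2}}\right\}.
\]
When $1\le Z\ll b$, this implies $gD\gg Z^{3/2}/b$. When $Z<1$, we use Lemma~\ref{lem3}(iii). Thus there is an absolute constant $c_2>0$ such that at almost every good $u\le t'$,
\[
Z'\ge\frac{2c_2}{bg}(Z+Z^{3/2}),
\quad\mbox{that is,}\quad
\frac{d}{du}\log(1+Z^{-1/2})\le-\frac{c_2}{bg}.
\]
Elsewhere $Z'\ge0$. Integrating over $[u_0,t']$, we find that
\[
Z_G(u_0)^{1/2}\le\left(e^{c_2N/(12bg)}-1\right)^{-1}.
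\]
The same argument on $[s',u_0]$ gives this bound for $Z_F^*(u_0)^{1/2}$. Since $t-s\ge N/6$ and $b^2g\le N^2$, Lemma~\ref{lem4} and \eqref{eq4.3} now give
\[
|\Delta|\le\left(e^{c_2N/(12bg)}-1\right)^{-2}+O(N^2e^{-N/40}).
\]
For large $K$ this is less than $e^{-N/(Kbg)}$, and \eqref{eq1.1} follows.

If the digits of $\alpha$ are at most~$A$, then $q_{k+1}\le(A+1)q_k$, so that
\[
N\ge\left\lfloor\frac{\log(n|I|)}{\log(A+1)}\right\rfloor.
\]
With $n|I|\ge C_\eps$ as in \eqref{eq1.2}, we get $N\ge2Kbg\log(1/\eps)\ge Kbg$, and \eqref{eq1.1} gives a relative error less than~$\eps$.

\section{Proof of Theorem~\ref{thm2}}\label{sec6}

We apply Thurston's multitwist construction \cite{Th} to a closed staircase with narrow passages.

\subsection{The surface}
For $j$ modulo~$4r$, put $h_j=d$ if $j\equiv1,2\pmod4$, and $h_j=1$ otherwise. Thus $h_{j-1}+h_{j+1}=d+1$. Let $R_j$ be a rectangle with sides $h_j$ and $h_{j+1}$, the one with even index being its height. Glue $R_{j-1}$ and $R_j$ into a cylinder~$C_j$, horizontal for even $j$ and vertical for odd~$j$. It has circumference $d+1$ and thickness~$h_j$. The surface has $b=r(d+1)^2$ squares. The rectangles form a cell decomposition with $4r$ faces, $8r$ edges and $4$ vertices, so $g=2r-1$.

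The operator
\[
(\mathsf Tf)_j=\frac{h_{j-1}f_{j-1}+h_{j+1}f_{j+1}}{d+1}
\]
is stochastic, irreducible, and self-adjoint for the weights~$h_j$. The vector $\phi$ with $\phi_j=\exp(2\pi\sqrt{-1}\lfloor j/4\rfloor/r)$ is orthogonal to constants, has squared norm $2r(d+1)$, and satisfies
\[
\langle\phi-\mathsf T\phi,\phi\rangle=\frac1{d+1}\sum_jh_jh_{j+1}|\phi_j-\phi_{j+1}|^2\le\frac{4\pi^2}{r(d+1)}.
\]
As $br\ge64$, the second eigenvalue $\mu$ of $\mathsf T$ satisfies
\begin{equation}\label{eq6.1}
1>\mu\ge1-\frac{2\pi^2}{br}\ge e^{-80/(bg)}.
\end{equation}
Let $f$ be a real eigenvector for~$\mu$. It is orthogonal to the eigenvectors $1$ and $(-1)^j$, so $\sum_{j\text{ odd}}h_jf_j=0$. It cannot vanish at every odd index, since $\mu\ne0$. Normalize it so that $\max_{j\text{ odd}}|f_j|=f_{j_0}=1$, where $j_0$ is odd. Let $\omega$ be the closed form equal to $f_j\,dx$ on each vertical cylinder~$C_j$.

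\subsection{An edge with too many visits}
Let $\gamma_j$ be a core curve of~$C_j$, directed rightwards or upwards and avoiding the vertices of the squares. Since $d+1$ divides~$A$, the shears $(x+Ay,y)$ and $(x,y+Ax)$ define affine automorphisms $\tau_0$ and $\tau_1$ that preserve the set of these vertices. The map $\tau_i$ twists $C_j$ exactly $Ah_j/(d+1)$ times for $j\equiv i\pmod2$. In homology it fixes these~$\gamma_j$, and sends each of the others to $\gamma_j+A(\mathsf T\gamma)_j$.

Let $\Phi_l=\tau_0\tau_1\tau_0\cdots$, with $l$ factors, and let $\Phi_{-1}=\Phi_0$ be the identity. For $j\equiv l\pmod2$, the closed geodesics $\gamma_j^{(l)}=\Phi_l\gamma_j$ satisfy $\gamma^{(l)}=A\mathsf T\gamma^{(l-1)}+\gamma^{(l-2)}$ in homology. Hence $\gamma_j^{(l)}$ has holonomy $(d+1)(q_l,p_l)$, and
\[
\int_{\gamma_j^{(l)}}\omega=(d+1)x_lf_j,
\quad\mbox{where}\quad
x_{-1}=0,\quad x_0=\mu,\quad x_l=A\mu x_{l-1}+x_{l-2}.
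\]
By induction, $x_l\ge\mu^{l+1}q_l$.

Let $l$ be odd and $n_0=(d+1)q_l$. For each of the $b$ vertical edges~$e$, let $V(e)$ be the number of its crossings with $\gamma_{j_0}^{(l)}$, and let $f(e)=f_j$, where $C_j$ is the vertical cylinder immediately to its right. Then $\sum V(e)=n_0$ and $\sum f(e)=0$. If $V$ is largest at~$e^*$, then
\begin{equation}\label{eq6.2}
\mu^{l+1}n_0\le\sum_ef(e)V(e)=\sum_ef(e)(V(e)-V(e^*))\le bV(e^*)-n_0.
\end{equation}
The closed geodesic develops into a strip of vertical width $1/q_l$ free of integer points, and $n_0|\alpha-p_l/q_l|<(d+1)/q_{l+1}<1/q_l$. Thus the strip contains a segment $L$ of slope $\alpha$ and horizontal extent~$n_0$, starting on a vertical edge and crossing the same edges. We choose it on a geodesic that meets no vertex.

\subsection{Passing to the microscopic scale}
For $i\ge1$, the area-preserving map $\Phi_{2i}$ stretches the direction of slope $\alpha$ by $\alpha^{-2i}$, and makes the direction $(q_{2i-1},-q_{2i})$ vertical. Draw a segment $J$ in the latter direction from the top of $e^*$ to the line of slope $\alpha$ through the bottom of~$e^*$. It lies in one square, and each crossing of $e^*$ by $L$ is followed by a crossing of~$J$. The image $I=\Phi_{2i}J$ is a subinterval of a vertical edge, of length~$\alpha^{2i}$. The segment $\Phi_{2i}L$ crosses vertical edges at most $n=\lfloor\alpha^{-2i}n_0\rfloor+1$ times. By \eqref{eq6.1} and \eqref{eq6.2}, the geodesic extending it satisfies
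\[
V_n(I)\ge V(e^*)\ge\left(1+e^{-160l/(bg)}\right)\frac{n_0}{b}.
\]
We have $n|I|\ge n_0\ge A^l$, and $n|I|\to n_0$ as $i\to\infty$. The theorem follows.

\section{Proof of Theorem~\ref{thm4}}\label{sec7}

Clearly (iii) implies (ii), and (ii) implies~(i). We show that (i) and (iv) are equivalent, and that they imply $\sup_{u\ge0}M(u)<\infty$. Theorem~\ref{thm3}, with $e^{-s}=|I|$ and $e^t=|L|$, then gives~(iii).

Let $\sigma$ be the length of a shortest saddle connection of~$\SSS$. Every closed curve shorter than $\sigma$ is null-homotopic.

\subsection{Superdensity implies isoperimetry}
Assume (i), and put $\sigma_0=\min\{\sigma/2,1/4\}$. Let $u\ge0$, and let $E$ have smooth boundary, area $a\le1/2$ and perimeter $p$ in~$\SSS_u$. In~$\SSS$, its boundary has total vertical extent at most $e^{-u}p$ and length at most~$e^up$.

Suppose first that $e^up\ge\sigma_0$. The points that flow horizontally into $\partial E$ within time $T$ have area at most $Te^{-u}p$. Hence $E$ contains a horizontal segment of length $ae^u/(2p)$. Similarly, its complement contains a vertical segment of length $\sigma_0e^{-u}/p\le1$. These segments are disjoint, so $p^2/a>\sigma_0/(2c_0)$.

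Suppose next that $e^up<\sigma_0$. Then each component of $\partial E$ bounds a disc. By the isoperimetric inequality in non-positive curvature, the discs have total area at most $p^2/(4\pi)<1/2$. The complement of their union is connected, avoids $\partial E$ and has area greater than~$1/2$, so it is disjoint from~$E$. Thus $p^2/a\ge4\pi$. This proves~(iv).

\subsection{Isoperimetry implies superdensity}\label{sec72}
Assume that $\iota(\SSS_u)\ge\iota_0>0$ for $u\ge0$, and let $I$ be a closed vertical segment with $|I|\le\sigma/2$. The first return map to $I$ gives $d\le m+3$ rectangles with vertical sides on~$I$. Let their horizontal lengths be $T_1\le\ldots\le T_d$ and their heights be $w_1,\ldots,w_d$. Closing up a return along $I$ shows that $T_1\ge\sigma/2$. The rectangles fill~$\SSS$. Otherwise their union would have purely horizontal boundary, forcing $\iota(\SSS_u)\to0$.

Let $E_j$ be the union of the first $j$ rectangles, and put $W_j=w_{j+1}+\ldots+w_d$, so that $W_0=|I|$. For $1\le j<d$, the horizontal part of $\partial E_j$ has length at most $2dT_j$. The vertical part lies on the sides of the remaining rectangles, and has length at most~$2W_j$. Taking $e^{2u}=dT_j/W_j\ge1$, we obtain
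\[
\min\{\area(E_j),1-\area(E_j)\}\le BT_jW_j,
\quad\mbox{where}\quad B=16d/\iota_0.
\]
Let $j_0$ be the first index with $\area(E_{j_0})>1/2$. For $j<j_0$ we get $w_j\le BW_j$, so that $W_{j-1}\le(B+1)W_j$. For $j_0\le j<d$ we get $T_{j+1}W_j\le BT_jW_j$, so that $T_{j+1}\le BT_j$. Since $T_{j_0}W_{j_0-1}\le1$, it follows that $T_d\le(B+1)^d/|I|$. Every horizontal segment longer than $T_d$ meets~$I$, and (i) follows.

\subsection{Bounded multiplicity}
Assume (i), and keep the rectangles of Section~\ref{sec72}. By subdivision, it suffices to bound $V(I,L)$ when $|I|\le\sigma/2$ and $|I||L|\le1/2$. There are no closed horizontal geodesics. Hence, after a small shift that loses at most two crossings, we may assume that $L$ avoids the horizontal sides of the rectangles.

Let $L'\subset L$ consist of consecutive complete passages through rectangles of index at most~$j$. We claim that at most $B'=2c_0\max\{d,1/\sigma\}$ of them are through the $j$-th rectangle. This is clear if $|L'|<c_0$. Otherwise, let $\ell(z)$ be the upward distance from $z\in L'$ to the next point of~$L'$. By (i), we have $\ell\le c_0/|L'|$ almost everywhere, and $\int_{L'}\ell=\area(\SSS)=1$. Also $\ell\le|I|$, except on the highest passage in each rectangle. Thus
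\[
1\le|I||L'|+\frac{c_0dT_j}{|L'|},
\]
so that $|L'|\le2c_0dT_j$, and the claim follows.

Let $n_j$ be the greatest number of passages in such a segment~$L'$, with $n_0=0$. The claim gives $n_j\le B'+(B'+1)n_{j-1}$. Hence $V(I,L)\le n_d+1\le(B'+1)^d$, as required.

\section{Proof of Theorem~\ref{thm5}}\label{sec8}

We need two known results. The first is due to Eskin and Masur \cite{EM} and Athreya \cite{At}. We use the form given by Avila and Gou\"ezel \cite[Lemmas 6.2 and~6.3]{AG}, with the axes rotated. Write $\SSS^\beta_u=(\SSS^\beta)_u$.

\begin{theoremb}
Fix a stratum of surfaces of area $1$ and a small $\eta>0$. There is a constant $C$ such that for every large~$\tau$, there are a constant $B$ and a function $\Omega\ge1$ on the stratum, with relatively compact sublevel sets, satisfying $\Omega(\SSS^\beta)\le C\Omega(\SSS)$ for $|\beta|\le1$ and
\[
\int_0^1\Omega(\SSS^\beta_\tau)\,d\beta\le Ce^{-(1-\eta)\tau}\Omega(\SSS)+B.
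\]
\end{theoremb}

The second is a case of the Khinchin theorem for cylinders, which originates in work of Chaika; see Marchese, Trevi\~no and Weil \cite[Theorems 1.7 and~1.9]{MTW}.

\begin{theoremc}
For every $\SSS$ and almost every direction, there are cylinders of area at least $1/m$ and arbitrarily large circumference $\ell$ that make an angle at most $(\ell^2\log\ell\log\log\ell)^{-1}$ with this direction.
\end{theoremc}

Since $\SSS$ is arbitrary, we may take $\alpha$ uniformly distributed in $[0,1)$. Choose $\eta$ with $(1-3\eta)(1+\eps/2)>1$, and a large $\tau$ for which $e^{2\tau}$ is an integer. Let $\alpha_k$ be $\alpha$ truncated to $k$ digits in base~$e^{2\tau}$, and put $\Omega_k=\Omega(\SSS^{\alpha_k}_{k\tau})$. Given~$\alpha_k$, we have $\SSS^\alpha_{k\tau}=(\SSS^{\alpha_k}_{k\tau})^\beta$ with $\beta$ uniform in $[0,1)$. Theorem~B therefore gives
\[
\mathbb E(\Omega_{k+1}\mid\alpha_k)\le C^2e^{-(1-\eta)\tau}\Omega_k+CB\le\frac\theta2(\Omega_k+R),
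\]
where $\theta=e^{-(1-2\eta)\tau}$ and $R\ge2$ is a constant. In particular, $\mathbb E\,\Omega_k$ is bounded.

Call $k$ a \textit{return} if $\Omega_k\le R$, and let $N(k,n)$ count the returns in $[k,k+n)$. The conditional expectation above is at most $\theta R\Omega_k$ at a return, and at most $\theta\Omega_k$ otherwise. Thus $\theta^{-n}R^{-N(k,n)}\Omega_{k+n}$ is a supermartingale in~$n$. With $\kappa=\eta\tau/\log R$, Markov's inequality gives
\[
\mathbb P(N(k,n)\le\kappa n)\le\theta^nR^{\kappa n}\,\mathbb E\,\Omega_k=O(e^{-(1-3\eta)\tau n}).
\]
This is summable over the pairs $k,n\ge1$ with $n\tau\ge(1+\eps/2)\log k$. By the Borel--Cantelli lemma, for almost every $\alpha$ we have $N(k,n)>\kappa n$ for all but finitely many such pairs.

Let $I$ and $L$ be as in the theorem, and let $k\tau,\ldots,(k+n-1)\tau$ be the positive multiples of $\tau$ in $[\log(1/|I|),\log|L|]$. Then $k\le\log|L|$ and
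\[
n\tau\ge\log(|I||L|)-\tau\ge(1+\eps)\log\log|L|-\tau.
\]
Hence $N(k,n)>\kappa n$ once $|L|$ is large. At returns~$j$, the surfaces $\SSS^\alpha_{j\tau}$ lie in a fixed compact subset of the stratum. There $M(j\tau)$ is bounded, and $\iota(\SSS^\alpha_u)$ is bounded below for $|u-j\tau|\le1$. Theorem~\ref{thm3}, applied between the first and last of these returns, gives $\Delta(I,L)=O((|I||L|)^{-2\delta})$ for some $\delta>0$ independent of~$\alpha$. This proves the first assertion.

Finally, split a cylinder from Theorem~C along its central closed geodesic, and view it in~$\SSS^\alpha$. One half contains a vertical segment $I$ of length comparable to~$1/\ell$. The other contains a horizontal segment $L$ of length comparable to $\ell\log\ell\log\log\ell$. Then $\Delta(I,L)=-1$, while $|I||L|/\log|L|\to\infty$ as $\ell\to\infty$. This proves the second assertion.

\end{document}
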